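\documentclass[12pt,draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm}
\usepackage{algpseudocode}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DF}{R_{\text{DF}}}
\newcommand{\CF}{R_{\text{CF}}}
\newcommand{\Cfb}{C^{\text{fb}}}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Modulo-Sum Computation over Erasure Multiple Access Channels: Beyond Decode-and-Forward and Compute-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver that wants the modulo-sum of two independent messages is studied. In each channel use it observes the first input, the second input or their sum, with probabilities $p_1$, $p_2$ and $p_3$; otherwise it observes both inputs or nothing. The best known rates come from decoding both messages (decode-and-forward) or decoding the sum directly (compute-and-forward). We show that decode-and-forward is optimal if and only if $p_3\le\max\{p_1,p_2\}$. In the remaining cases it is beaten by a layered scheme, in which the redundancy of a short repetition code carries a second pair of messages. For the channel of Khisti, Hern and Narayanan, where $p_1=p_2=\epsilon$ and $p_3=1-2\epsilon$, the known rate $\max\{\frac12,1-2\epsilon\}$ is therefore below capacity for all $0.2248<\epsilon<\frac13$. At $\epsilon=\frac14$ the rate is raised from $\frac12$ to $\frac{17}{32}$. We also derive the capacity with state feedback for every state distribution, and determine exactly when feedback helps. The capacity without feedback for $p_3>\max\{p_1,p_2\}$ is bounded from both sides, but in general it remains unknown.
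\end{abstract}

\section{Introduction}
Computing a function of distributed data can be cheaper than collecting the data. K\"orner and Marton \cite{KM79} showed this for the modulo-two sum of correlated sources, and Nazer and Gastpar \cite{NG07,NG11} showed it for multiple access channels (MACs). When a MAC adds its inputs, the senders can use one linear code, and the receiver can decode the sum of the codewords. This strategy is called compute-and-forward. Its competitor, decode-and-forward, recovers both messages and then adds them. It is much less clear what should be done when the channel adds its inputs only part of the time.

Khisti, Hern and Narayanan \cite{KHN13} isolated this question in a simple model. The output equals $X_1$ with probability $\epsilon$, $X_2$ with probability $\epsilon$, and $X_1+X_2$ otherwise, and the receiver knows which case occurred. The two strategies give the rate $\max\{\frac12,1-2\epsilon\}$, and the upper bound of \cite{KHN13} leaves a gap. The same work showed that feedback of the state increases the capacity, without determining the feedback capacity, and briefly treated channels with additional states. Hern and Narayanan \cite{HN12} showed numerically that one spatially coupled ensemble attains the better of the two rates. To our knowledge, no higher rate without feedback has been reported, and it was not known whether one exists.

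We show that it does. We work with a five-state channel that, over the binary field, includes every linear two-user MAC with one input symbol per user and a random matrix known to the receiver. For this family we determine exactly when decode-and-forward is optimal, what the feedback capacity is, and when feedback increases the capacity.

The main new ingredient is a coding scheme that makes compute-and-forward wasteful on purpose. Both senders repeat each symbol of a common linear code $L$ times. The repetition creates parity checks at the receiver, and these checks are used to decode a second, superimposed pair of messages. The scheme is compute-and-forward for $L=1$, and its rate tends to that of decode-and-forward as $L\to\infty$. Intermediate values of $L$ can beat both.

Combining structured and unstructured codes goes back to Ahlswede and Han \cite{AH83}, and was developed for MACs by Padakandla and Pradhan \cite{PP13}. The closest result to ours concerns source coding. Nair and Wang \cite{NW20} gave a sufficient condition for Slepian--Wolf coding to be optimal in the binary K\"orner--Marton problem. Tsujino and Watanabe \cite{TW26} recently proved that multi-letter Ahlswede--Han coding improves on Slepian--Wolf coding whenever the known sufficient condition fails. Our first theorem is a channel counterpart of that dichotomy. The five-state channels, and the comparison of $p_3$ with $\max\{p_1,p_2\}$, also appear in the study of MAC polarization by Nasser and Telatar \cite{NT16}, where the goal is to decode both messages.

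The paper proceeds as follows. Section \ref{sec:def} defines the problem, and Section \ref{sec:main} states the results. Section \ref{sec:scheme} presents and analyzes the layered scheme. Section \ref{sec:upper} proves the upper bound without feedback, and Section \ref{sec:fb} derives the feedback capacity. Section \ref{sec:concl} lists what is left open.

\section{Notation and Problem Definition}\label{sec:def}
Fix a finite field $\F_q$. All logarithms are to base $q$. We write $X^n=(X_1,\dots,X_n)$ and $x^+=\max\{x,0\}$. The input of sender $j\in\{1,2\}$ at time $t$ is $X_{j,t}\in\F_q$.

The states $S_1,S_2,\dots$ are i.i.d.\ on $\{0,1,2,3,4\}$ and independent of the messages. The output $Y_t$ is given in Table \ref{tab:channel}, and the receiver observes $(Y_t,S_t)$. We assume $p_0<1$.

\begin{table}[ht]
\caption{The erasure multiple access channel}\label{tab:channel}
\centering
\begin{tabular}{|c||c|c|c|c|c|}
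\hline
State $S_t$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
Probability & $p_0$ & $p_1$ & $p_2$ & $p_3$ & $p_4$\\ \hline
Output $Y_t$ & empty & $X_{1,t}$ & $X_{2,t}$ & $X_{1,t}+X_{2,t}$ & $(X_{1,t},X_{2,t})$\\ \hline
\end{tabular}
\end{table}

For $q=2$, the five states are the five possible row spaces of a matrix with two columns. The \emph{symmetric channel} has $p_0=p_4=0$, $p_1=p_2=\epsilon$ and $p_3=1-2\epsilon$. Define
\begin{equation}\label{eq:params}
\tau=p_1+p_2+p_3+2p_4,\qquad b_j=p_j+p_3+p_4,\quad j=1,2.
\end{equation}
Thus $\tau$ is the mean number of received symbols per channel use, and $b_j$ is the probability that the output involves sender $j$.

The messages $W_1$ and $W_2$ are independent and uniform on $\F_q^k$. The receiver wants $Z=W_1+W_2$. Any two of $W_1$, $W_2$ and $Z$ are independent.

\begin{definition}
An $(n,k)$ \emph{code} consists of encoding functions $X_{j,t}=f_{j,t}(W_j)$, for $j=1,2$ and $t=1,\dots,n$, and a decoding function $\hat Z=\Psi(Y^n,S^n)$. In an $(n,k)$ \emph{code with feedback}, the encoding functions have the form $X_{j,t}=f_{j,t}(W_j,S^{t-1})$.
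\end{definition}

The \emph{probability of error} is $P_e=\Pr(\hat Z\ne Z)$. A rate $R$ is \emph{achievable} if there is a sequence of codes with $\liminf k/n\ge R$ and $P_e\to0$. The suprema of the achievable rates without and with feedback are denoted by $C$ and $\Cfb$.

We use the following case of the MAC coding theorem \cite[Ch.~4]{EK11}, obtained with independent uniform inputs. Two independent messages of rates $r_1,r_2$ can both be decoded reliably if
\begin{equation}\label{eq:mac}
r_1<b_1,\qquad r_2<b_2,\qquad r_1+r_2<\tau.
\end{equation}
Hence decode-and-forward achieves
\begin{equation*}
\DF=\min\Big\{b_1,\,b_2,\,\frac{\tau}{2}\Big\}.
\end{equation*}
Compute-and-forward uses a common linear erasure code and only the outputs in states $3$ and $4$. It achieves $\CF=p_3+p_4$.

\section{Main Results}\label{sec:main}
Our first result says exactly when nothing is lost by decoding both messages.

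\begin{theorem}\label{thm:criterion}
For every field and every state distribution,
\begin{equation*}
C=\DF\quad\text{if and only if}\quad p_3\le\max\{p_1,p_2\}.
\end{equation*}
\end{theorem}

The ``only if'' part follows from the explicit rates in the next theorem.

\begin{theorem}\label{thm:bounds}
Suppose that $p_3>\max\{p_1,p_2\}$. For every integer $L\ge1$, the scheme in Algorithms \ref{alg:enc} and \ref{alg:dec} achieves
\begin{equation}\label{eq:RL}
R_L=\frac{\tau}{2}+\frac{(p_0+p_3)^L-(p_0+p_1)^L-(p_0+p_2)^L+p_0^L}{2L}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:upper}
C\le\frac{\tau\min\{b_1,b_2\}}{\tau+\min\{p_1,p_2\}}.
\end{equation}
\end{theorem}

Note that $R_1=\CF$ and $R_L\to\tau/2=\DF$. On the symmetric channel with $\epsilon<\frac13$, Theorem \ref{thm:bounds} reads
\begin{equation}\label{eq:sym}
\frac12+\max_{L\ge1}\frac{(1-2\epsilon)^L-2\epsilon^L}{2L}\ \le\ C\ \le\ \frac{1-\epsilon}{1+\epsilon}.
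\end{equation}

\begin{corollary}\label{cor:sym}
On the symmetric channel, $C>\max\{\frac12,1-2\epsilon\}$ for all $\frac{\sqrt6-2}{2}<\epsilon<\frac13$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:criterion} gives $C>\frac12$ for $\epsilon<\frac13$. Also, $R_2=\frac34-\epsilon+\frac{\epsilon^2}{2}$ exceeds $1-2\epsilon$ exactly when $2\epsilon^2+4\epsilon>1$, that is, when $\epsilon>\frac{\sqrt6-2}{2}\approx0.2247$.
\end{proof}

With feedback, the capacity has a closed form for all parameters.

\begin{theorem}\label{thm:fb}
The capacity with feedback is
\begin{equation}\label{eq:fb}
\Cfb=\min\Big\{b_1,\ b_2,\ \frac{(1-p_0)\,\tau}{\tau+p_1+p_2}\Big\}.
\end{equation}
In particular, $\Cfb=\frac{1}{1+2\epsilon}$ on the symmetric channel.
\end{theorem}

Although $C$ is not known everywhere, the bounds suffice to decide when feedback helps.

\begin{corollary}\label{cor:fb}
$\Cfb>C$ if and only if $\min\{p_1,p_2\}>0$ and $p_3>|p_1-p_2|$.
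\end{corollary}

Corollary \ref{cor:fb} is proved in Appendix \ref{app:cor}. Table \ref{tab:values} evaluates the results on the symmetric channel.

\begin{table}[ht]
\caption{Rates on the symmetric channel}\label{tab:values}
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$\epsilon$ & $\max\{\DF,\CF\}$ & Lower bound in \eqref{eq:sym} & Upper bound in \eqref{eq:sym} & $\Cfb$\\ \hline\hline
$0.23$ & $0.54$ & $0.5464$ \ ($L=2$) & $0.6261$ & $0.6849$\\ \hline
$0.25$ & $0.5$ & $0.5312$ \ ($L=2$) & $0.6$ & $0.6667$\\ \hline
$0.28$ & $0.5$ & $0.5092$ \ ($L=2$) & $0.5625$ & $0.6410$\\ \hline
$0.30$ & $0.5$ & $0.5016$ \ ($L=3$) & $0.5385$ & $0.625$\\ \hline
\end{tabular}
\end{table}

\section{The Layered Coding Scheme}\label{sec:scheme}
This section proves that $R_L$ is achievable. We begin with an informal account of the smallest case.

\subsection{Two Channel Uses per Block}
Consider the symmetric channel with $L=2$. In each pair of channel uses, sender $j$ transmits one symbol $c_j$ twice, and adds two symbols of a private codeword.

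If the two states are equal, the difference of the two outputs does not depend on $(c_1,c_2)$. It is therefore an equation in the private codewords alone. This happens with probability $2\epsilon^2+(1-2\epsilon)^2$. The receiver collects these equations and decodes both private messages, so each sender can be given half as many private symbols as there are equations.

The receiver then subtracts the private codewords. It can now find $c_1+c_2$, unless both states are $1$ or both are $2$. The total rate is
\begin{equation*}
\frac12\left[(1-2\epsilon^2)+\frac{2\epsilon^2+(1-2\epsilon)^2}{2}\right]=\frac34-\epsilon+\frac{\epsilon^2}{2}.
\end{equation*}

\subsection{Coding Scheme}
Let $n=LN$, and divide the channel uses into $N$ blocks of length $L$. Write $k=k_c+k_p$, and split each message as $W_j=(U_j,V_j)$ with $U_j\in\F_q^{k_c}$ and $V_j\in\F_q^{k_p}$. The code is specified by a common matrix $G\in\F_q^{N\times k_c}$ and two private matrices $G_1,G_2\in\F_q^{n\times k_p}$.

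\begin{algorithm}[ht]
\caption{Encoding at sender $j$}\label{alg:enc}
\begin{algorithmic}
\State Compute $GU_j\in\F_q^N$, and repeat each entry $L$ times to obtain a vector in $\F_q^n$.
\State Add $G_jV_j$ to this vector and transmit the result.
\end{algorithmic}
\end{algorithm}

Consider one block, and let $N_s$ be the number of its channel uses with state $s$. The receiver obtains $D=N_1+N_2+N_3+2N_4$ symbols, which we arrange in a vector
\begin{equation}\label{eq:block}
y=M\begin{pmatrix}c_1\\ c_2\end{pmatrix}+B_1e_1+B_2e_2.
\end{equation}
Here $c_j$ is the entry of $GU_j$ sent in the block, and $e_j\in\F_q^L$ is the part of $G_jV_j$ in the block. The $D\times2$ matrix $M$ has $N_1+N_4$ rows $(1,0)$, $N_2+N_4$ rows $(0,1)$ and $N_3$ rows $(1,1)$. The $D\times L$ matrix $B_j$ has a $1$ in position $(i,t)$ if the $i$th received symbol involves the $t$th input of sender $j$, and zeros elsewhere.

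Let the rows of $P$ be a basis of the left null space of $M$. Then
\begin{equation}\label{eq:checks}
Py=PB_1e_1+PB_2e_2.
\end{equation}
Call the block \emph{good} if $(1,1)$ lies in the row space of $M$. All of these objects depend only on the states, so the receiver knows them.

\begin{algorithm}[ht]
\caption{Decoding}\label{alg:dec}
\begin{algorithmic}
\State Solve the equations \eqref{eq:checks} of all blocks for $(V_1,V_2)$.
\State Subtract $B_1e_1+B_2e_2$ from \eqref{eq:block} in every block.
\State Compute $c_1+c_2$ in every good block. These values are entries of $G(U_1+U_2)$.
\State Solve for $U_1+U_2$, and output $(U_1+U_2,\,V_1+V_2)$.
\end{algorithmic}
\end{algorithm}

The decoder is correct whenever both linear systems have unique solutions.

\subsection{Rate Analysis}
For one block, define
\begin{equation*}
\rho=\rank\,[\,PB_1\ \ PB_2\,],\qquad \rho_j=\rank PB_j,\qquad \alpha=\Pr(\text{the block is good}).
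\end{equation*}
The next lemma counts the equations, and shows that enough of them involve each sender.

\begin{lemma}\label{lem:ranks}
We have
\begin{align}
\alpha&=1-(p_0+p_1)^L-(p_0+p_2)^L+p_0^L,\label{eq:alpha}\\
\E[\rho]&=L\tau-\alpha-1+(p_0+p_3)^L.\label{eq:rho}
\end{align}
If $p_3\ge\max\{p_1,p_2\}$, then $\E[\rho_j]\ge\frac12\E[\rho]$ for $j=1,2$.
\end{lemma}
The proof is given in Appendix \ref{app:ranks}.

\begin{proof}[Proof of the achievability of $R_L$]
Fix $\delta>0$ and set
\begin{equation*}
k_c=\big\lfloor N(\alpha-\delta)^+\big\rfloor,\qquad k_p=\big\lfloor N(\tfrac12\E[\rho]-\delta)^+\big\rfloor.
\end{equation*}
Draw all entries of $G$, $G_1$ and $G_2$ independently and uniformly. Let $\Sigma$ and $\Sigma_j$ be the sums of $\rho$ and $\rho_j$ over the $N$ blocks, and let $A$ be the number of good blocks. The blocks are i.i.d. By the law of large numbers and Lemma \ref{lem:ranks}, with probability tending to one,
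\begin{equation}\label{eq:typical}
\Sigma\ge N(\E[\rho]-\delta),\qquad \Sigma_1,\Sigma_2\ge N\big(\tfrac12\E[\rho]-\tfrac{\delta}{2}\big),\qquad A\ge N\big(\alpha-\tfrac\delta2\big).
\end{equation}
Condition on a state sequence that satisfies \eqref{eq:typical}.

The first system has a unique solution unless some $(v_1,v_2)\ne(0,0)$ solves its homogeneous version. If $v_1\ne0$ and $v_2=0$, then $G_1v_1$ is uniform on $\F_q^n$, and this happens with probability $q^{-\Sigma_1}$. Symmetrically, the probability is $q^{-\Sigma_2}$ if $v_1=0$ and $v_2\ne0$. If both vectors are nonzero, then $(G_1v_1,G_2v_2)$ is uniform on $\F_q^{2n}$, and the probability is $q^{-\Sigma}$.

The second system has a unique solution unless $Gu$ vanishes on all good blocks for some $u\ne0$. For each such $u$, this has probability $q^{-A}$.

By the union bound, the probability that either system fails is at most
\begin{equation*}
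(q^{k_p}-1)\big(q^{-\Sigma_1}+q^{-\Sigma_2}\big)+(q^{k_p}-1)^2q^{-\Sigma}+(q^{k_c}-1)q^{-A}\le4q^{-N\delta/2}.
\end{equation*}
The error probability averaged over the matrices therefore tends to zero, and so it does for some fixed sequence of matrices. Letting $\delta\to0$, we achieve
\begin{align*}
\frac1L\Big(\alpha+\frac{\E[\rho]}{2}\Big)
&\stackrel{(a)}=\frac\tau2+\frac{\alpha-1+(p_0+p_3)^L}{2L}\\
&\stackrel{(b)}=R_L,
\end{align*}
where $(a)$ uses \eqref{eq:rho} and $(b)$ uses \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:criterion}]
Let $m=\max\{p_1,p_2\}$, and suppose that $p_3>m$. Choose $L$ so large that $(p_0+p_3)^L\ge4(p_0+m)^L$. Then \eqref{eq:RL} gives
\begin{equation*}
C\ge R_L\ge\frac\tau2+\frac{(p_0+p_3)^L}{4L}>\frac{\tau}{2}\ge\DF.\qedhere
\end{equation*}
\end{proof}

\section{Upper Bound without Feedback}\label{sec:upper}
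In this section we prove \eqref{eq:upper} and the ``if'' part of Theorem \ref{thm:criterion}. The idea is that part of the received entropy is necessarily spent on information other than $Z$.

\subsection{Two General Inequalities}
For a code with or without feedback, define
\begin{equation*}
I=I(Z;Y^n|S^n),\qquad \Lambda=H(Y^n|Z,S^n).
\end{equation*}
By Fano's inequality, $I\ge k(1-P_e)-1$. A bound $I\le nr$ for all codes therefore implies that the capacity is at most $r$.

Let $Y^{(j)}$ be the list of the inputs $X_{j,t}$ at the times $t$ with $S_t\in\{j,3,4\}$.

\begin{lemma}\label{lem:basic}
Every code, with or without feedback, satisfies
\begin{align}
I+\Lambda&\le n\tau,\label{eq:budget}\\
I\le H(Y^{(j)}|S^n)&=H(Y^{(j)}|Z,S^n)\le nb_j,\qquad j=1,2.\label{eq:single}
\end{align}
\end{lemma}
\begin{proof}
We have $I+\Lambda=H(Y^n|S^n)$, and the mean number of received symbols is $n\tau$. This proves \eqref{eq:budget}. For \eqref{eq:single}, take $j=1$ and consider
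\begin{align*}
I&\stackrel{(a)}\le I(Z;Y^n|W_2,S^n)\\
&\le H(Y^n|W_2,S^n)\\
&\stackrel{(b)}=H(Y^{(1)}|W_2,S^n),
\end{align*}
where $(a)$ holds because $Z$ is independent of $(W_2,S^n)$, and $(b)$ holds because $(W_2,S^n)$ determines all inputs of sender $2$. The list $Y^{(1)}$ is a function of $(W_1,S^n)$. Given $S^n$, it is therefore independent of $W_2$, and it is also independent of $Z$. Its mean length is $nb_1$. The case $j=2$ is symmetric.
\end{proof}

We also use the fact that $X_j$ and $X_1+X_2$ together determine both inputs. For any $\F_q$-valued $X_1,X_2$ and any random variable $O$, this gives
\begin{equation}\label{eq:triangle}
H(X_j|O)+H(X_1+X_2|O)\ge H(X_1,X_2|O),\qquad j=1,2.
\end{equation}

\subsection{Comparison with a Single-User Erasure Channel}
Assume, without loss of generality, that $p_1\ge p_2$, so that $b_2\le b_1$. If $b_2=0$, then $C=0=\DF$ by \eqref{eq:single}. We therefore assume $b_2>0$, and define
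\begin{equation}\label{eq:a}
a=p_2+p_4+\min\{p_1,p_3\}\le b_2.
\end{equation}

Fix a code without feedback. For $\theta\in[0,1]$, let $E_1,\dots,E_n$ be i.i.d.\ $\text{Ber}(\theta)$, independent of the messages and the states. Let $Y'_t=X_{2,t}$ if $E_t=1$, and let $Y'_t$ be empty otherwise. Define $g(\theta)=H(Y'^n|E^n)$.

The next lemma replaces one channel use at a time, as in the standard argument that extends a comparison of two channels to their products; cf.\ \cite{KM77}.

\begin{lemma}\label{lem:compare}
Every code without feedback satisfies $\Lambda\ge g(a)\ge\frac{a}{b_2}I$.
\end{lemma}
\begin{proof}
Take $\theta=a$, and define
\begin{equation*}
J_t=H(Y_1,\dots,Y_t,Y'_{t+1},\dots,Y'_n\,|\,Z,S^n,E^n),\qquad t=0,\dots,n.
\end{equation*}
Then $J_n=\Lambda$. Also $J_0=g(a)$, since $W_2$ is independent of $Z$.

Fix $t\ge1$. Let $O$ consist of $Z$, $Y^{t-1}$, $(Y'_{t+1},\dots,Y'_n)$ and all pairs $(S_i,E_i)$ with $i\ne t$. Since there is no feedback, $(S_t,E_t)$ is independent of $(O,X_{1,t},X_{2,t})$. Hence
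\begin{align*}
J_t-J_{t-1}&=H(Y_t|O,S_t)-H(Y'_t|O,E_t)\\
&=p_1H(X_{1,t}|O)+p_2H(X_{2,t}|O)+p_3H(X_{1,t}+X_{2,t}|O)\\
&\qquad+p_4H(X_{1,t},X_{2,t}|O)-aH(X_{2,t}|O)\\
&\stackrel{(a)}\ge\min\{p_1,p_3\}\big[H(X_{1,t}|O)+H(X_{1,t}+X_{2,t}|O)-H(X_{2,t}|O)\big]\\
&\stackrel{(b)}\ge0,
\end{align*}
where $(a)$ uses \eqref{eq:a} and $H(X_{1,t},X_{2,t}|O)\ge H(X_{2,t}|O)$, and $(b)$ uses \eqref{eq:triangle}. Summing over $t$ gives $\Lambda\ge g(a)$.

For the second inequality, the chain rule gives
\begin{equation*}
g(\theta)=\theta\sum_{t=1}^nH(X_{2,t}|Y'^{\,t-1},E^{t-1}).
\end{equation*}
Each term in the sum is nonincreasing in $\theta$, because the observation with a smaller $\theta$ is obtained from that with a larger $\theta$ by further independent erasures. Since $a\le b_2$, it follows that $g(a)\ge\frac{a}{b_2}g(b_2)$. Finally, $g(b_2)=H(Y^{(2)}|S^n)\ge I$ by \eqref{eq:single}.
\end{proof}

Combining Lemma \ref{lem:compare} with \eqref{eq:budget} yields
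\begin{equation}\label{eq:general}
C\le\frac{\tau}{1+a/b_2}.
\end{equation}

If $p_3\le p_1$, then $a=b_2$, and \eqref{eq:general} gives $C\le\tau/2$. Together with \eqref{eq:single}, this shows $C\le\DF$, and completes the proof of Theorem \ref{thm:criterion}.

If $p_3>p_1$, then $a+b_2=\tau+p_2$, and \eqref{eq:general} is \eqref{eq:upper}. This completes the proof of Theorem \ref{thm:bounds}.

\section{Feedback Capacity}\label{sec:fb}
In this section we prove Theorem \ref{thm:fb}. Define
\begin{equation}\label{eq:gamma}
\gamma=\frac{p_1+p_2+p_4}{1-p_0}=1-\frac{p_3}{1-p_0}.
\end{equation}
The last term in \eqref{eq:fb} equals $\tau/(1+\gamma)$.

\subsection{Upper Bound}
Lemma \ref{lem:compare} is not available with feedback, because later inputs depend on $S_t$. Instead, we compare the receiver with a stronger one. Let $\tilde Y_t=(X_{1,t},X_{2,t})$ if $S_t=3$, and let $\tilde Y_t=Y_t$ otherwise. The following lemma is in the spirit of the entropy leakage lemma of Vahid, Maddah-Ali and Avestimehr \cite{VMA14}.

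\begin{lemma}\label{lem:leak}
Every code with feedback satisfies $\Lambda\ge\gamma I$.
\end{lemma}
\begin{proof}
Fix $t$, and let $O=(Z,\tilde Y^{t-1},S^{t-1})$. Write
\begin{equation*}
h_j=H(X_{j,t}|O),\qquad h_3=H(X_{1,t}+X_{2,t}|O),\qquad h_4=H(X_{1,t},X_{2,t}|O),
\end{equation*}
where $j=1,2$. The state $S_t$ is independent of $(O,X_{1,t},X_{2,t})$. Therefore,
\begin{align*}
H(Y_t|O,S_t)-\gamma H(\tilde Y_t|O,S_t)
&=(1-\gamma)(p_1h_1+p_2h_2+p_4h_4)+p_3h_3-\gamma p_3h_4\\
&\stackrel{(a)}=\frac{p_3}{1-p_0}\big[p_1h_1+p_2h_2+(1-p_0)h_3-(p_1+p_2)h_4\big]\\
&\stackrel{(b)}\ge\frac{p_3}{1-p_0}\sum_{j=1}^2p_j(h_j+h_3-h_4)\\
&\stackrel{(c)}\ge0,
\end{align*}
where $(a)$ uses \eqref{eq:gamma}, $(b)$ uses $1-p_0\ge p_1+p_2$, and $(c)$ uses \eqref{eq:triangle}. Now consider
\begin{align*}
\Lambda&\stackrel{(d)}=\sum_{t=1}^nH(Y_t|Y^{t-1},Z,S^t)\\
&\stackrel{(e)}\ge\sum_{t=1}^nH(Y_t|\tilde Y^{t-1},Z,S^t)\\
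&\ge\gamma\sum_{t=1}^nH(\tilde Y_t|\tilde Y^{t-1},Z,S^t)\\
&\stackrel{(d)}=\gamma H(\tilde Y^n|Z,S^n)\\
&\stackrel{(f)}\ge\gamma I.
\end{align*}
Both steps marked $(d)$ hold because the states after time $t$ are independent of $(W_1,W_2,S^t)$. Step $(e)$ holds because $(\tilde Y^{t-1},S^{t-1})$ determines $Y^{t-1}$. Step $(f)$ follows from \eqref{eq:single}, since $(\tilde Y^n,S^n)$ determines $Y^{(1)}$.
\end{proof}

Lemma \ref{lem:leak} and \eqref{eq:budget} give $\Cfb\le\tau/(1+\gamma)$, and \eqref{eq:single} gives $\Cfb\le\min\{b_1,b_2\}$.

\subsection{Capacity-Achieving Scheme}
The scheme follows the retransmission idea of \cite{KHN13}. We may assume $b_1,b_2>0$, since otherwise \eqref{eq:fb} is zero.

In the first stage, for each $i=1,\dots,k$ in turn, the senders transmit the $i$th symbols of their messages until a state other than $0$ occurs. If this state is $3$ or $4$, the receiver learns the $i$th symbol of $Z$. If it is $1$, the receiver still needs the $i$th symbol of $W_2$. If it is $2$, the receiver still needs the $i$th symbol of $W_1$. All parties know which symbols are needed.

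In the second stage, each sender transmits its needed symbols with a MAC code, and the receiver decodes both lists.

Fix $\delta>0$. By the law of large numbers, with probability tending to one as $k\to\infty$, the first stage lasts at most $k(\frac{1}{1-p_0}+\delta)$ channel uses. Likewise, the lists of senders $1$ and $2$ have lengths at most $k(\frac{p_2}{1-p_0}+\delta)$ and $k(\frac{p_1}{1-p_0}+\delta)$. We allot these lengths in advance and declare an error if one of them is exceeded. Shorter lists are padded with further message symbols, so that the two lists remain independent and uniform.

By \eqref{eq:mac}, as $\delta\to0$ the number of channel uses per message symbol tends to
\begin{align*}
\frac{1}{1-p_0}\left[1+\max\Big\{\frac{p_2}{b_1},\frac{p_1}{b_2},\frac{p_1+p_2}{\tau}\Big\}\right]
=\max\Big\{\frac1{b_1},\ \frac1{b_2},\ \frac{\tau+p_1+p_2}{(1-p_0)\tau}\Big\},
\end{align*}
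where we used $b_1+p_2=b_2+p_1=1-p_0$. This is the reciprocal of \eqref{eq:fb}, which completes the proof of Theorem \ref{thm:fb}.

\section{Conclusions}\label{sec:concl}
For the five-state erasure MAC, decoding both messages is optimal exactly when the sum is no more likely to be received alone than the more likely of the two inputs. In all other cases, a repetition layer combined with a private layer does strictly better. In particular, the better of compute-and-forward and decode-and-forward does not give the capacity of the channel of \cite{KHN13}. We also found the feedback capacity for all parameters, and the exact set of parameters for which feedback helps.

We have not determined the capacity without feedback in general when $p_3>\max\{p_1,p_2\}$, and we do not claim that repetition is the best inner code. On the symmetric channel with $\epsilon=\frac14$, our bounds give $\frac{17}{32}\le C\le\frac35$. As $\epsilon$ increases to $\frac13$, the lower bound in \eqref{eq:sym} needs $L$ of order $1/(1-3\epsilon)$. Its gain over $\frac12$ is then exponentially small in this quantity, whereas the upper bound allows a gain linear in $1-3\epsilon$. The true order of the gain is open, and so is the exact range of $\epsilon$ in which compute-and-forward is optimal.

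\appendices
\section{Proof of Lemma \ref{lem:ranks}}\label{app:ranks}
A block fails to be good exactly when all of its states lie in $\{0,1\}$ or all of them lie in $\{0,2\}$. Inclusion--exclusion gives \eqref{eq:alpha}.

Each row of $[\,B_1\ \ B_2\,]$ is nonzero, and each column has at most one nonzero entry. This matrix therefore has full row rank, and
\begin{equation}\label{eq:rhoD}
\rho=\rank P=D-\rank M.
\end{equation}
Any two of the vectors $(1,0)$, $(0,1)$ and $(1,1)$ are linearly independent. Checking the cases of zero, one, and at least two distinct rows shows that
\begin{equation*}
\rank M=\mathbf 1\{\text{the block is good}\}+\mathbf 1\{N_1+N_2+N_4>0\}.
\end{equation*}
Since $\E[D]=L\tau$ and $\Pr(N_1+N_2+N_4=0)=(p_0+p_3)^L$, we obtain \eqref{eq:rho}.

Next, we compute $\rho_1$. A row vector $\lambda$ satisfies $\lambda B_1=0$ exactly when it is supported on the received symbols that do not involve sender $1$. These are the $N_2+N_4$ symbols whose row in $M$ is $(0,1)$. Such a vector lies in the left null space of $M$ exactly when its entries sum to zero. The map $\lambda\mapsto\lambda B_1$, restricted to that null space, therefore has a kernel of dimension $(N_2+N_4-1)^+$. Hence
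\begin{equation}\label{eq:rho1}
\rho_1=\rho-(N_2+N_4-1)^+.
\end{equation}

We also have
\begin{equation*}
\rank M\le N_1+\mathbf 1\{N_2+N_4>0\}+\mathbf 1\{N_3+N_4>0\}.
\end{equation*}
Indeed, if $N_4>0$, then the right side is at least $2$. If $N_4=0$, then it is at least the number of distinct rows of $M$. Substituting this bound into \eqref{eq:rhoD}, with $D=N_1+(N_2+N_4)+(N_3+N_4)$, gives
\begin{equation*}
\rho\ge(N_2+N_4-1)^++(N_3+N_4-1)^+.
\end{equation*}
The variables $N_2+N_4$ and $N_3+N_4$ are binomial with $L$ trials and success probabilities $p_2+p_4$ and $p_3+p_4$. If $p_3\ge p_2$, the second is stochastically at least as large as the first, so
\begin{equation*}
\E[\rho]\ge2\,\E\big[(N_2+N_4-1)^+\big].
\end{equation*}
With \eqref{eq:rho1}, this gives $\E[\rho_1]\ge\frac12\E[\rho]$. Exchanging the senders gives $\E[\rho_2]\ge\frac12\E[\rho]$ when $p_3\ge p_1$. \qed

\section{Proof of Corollary \ref{cor:fb}}\label{app:cor}
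Assume $p_1\ge p_2$. Then $\Cfb=\min\{b_2,\frac{\tau}{1+\gamma}\}$, with $\gamma$ as in \eqref{eq:gamma}. There are three cases.
\begin{itemize}
\item If $p_2=0$, then $\CF=b_2$. Hence $C=\Cfb=b_2$.
\item If $p_3\le p_1-p_2$, then $b_2\le\tau/2$, so $\DF=b_2$. Again $C=\Cfb=b_2$.
\item Suppose that $p_2>0$ and $p_3>p_1-p_2$. We show that the bound \eqref{eq:general} is strictly below both terms of $\Cfb$. First,
\begin{equation*}
a+b_2-\tau=\min\{p_2,\ p_2+p_3-p_1\}>0,
\end{equation*}
so the bound is strictly below $b_2$. It remains to check that $a/b_2>\gamma$. If $p_3\le p_1$, then $a/b_2=1$, while $\gamma<1$ because $p_3>0$. If $p_3>p_1$, then $a=p_1+p_2+p_4>0$ and $b_2=1-p_0-p_1<1-p_0$, so $a/b_2>\gamma$. In both cases $C<\Cfb$. \qed
\end{itemize}

\begin{thebibliography}{99}

\bibitem{KM79}
J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp. 219--221, 1979.

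\bibitem{NG07}
B.~Nazer and M.~Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, pp. 3498--3516, 2007.

\bibitem{NG11}
B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{KHN13}
A.~Khisti, B.~Hern, and K.~Narayanan, ``On modulo-sum computation over an erasure multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013; arXiv:1206.3138.

\bibitem{HN12}
B.~Hern and K.~Narayanan, ``Joint compute and forward for the two way relay channel with spatially coupled LDPC codes,'' arXiv:1205.5904, 2012.

\bibitem{AH83}
R.~Ahlswede and T.~S. Han, ``On source coding with side information via a multiple-access channel and related problems in multi-user information theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.

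\bibitem{PP13}
A.~Padakandla and S.~S. Pradhan, ``Computing sum of sources over an arbitrary multiple access channel,'' arXiv:1301.5684, 2013.

\bibitem{NW20}
C.~Nair and Y.~N. Wang, ``On optimal weighted-sum rates for the modulo sum problem,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020.

\bibitem{TW26}
Y.~Tsujino and S.~Watanabe, ``The condition for structured coding to improve random coding in the binary modulo-sum problem,'' arXiv:2606.25570, 2026.

\bibitem{NT16}
R.~Nasser and E.~Telatar, ``Polar codes for arbitrary DMCs and arbitrary MACs,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{EK11}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{KM77}
J.~K\"orner and K.~Marton, ``Comparison of two noisy channels,'' in \emph{Topics in Information Theory}, I.~Csisz\'ar and P.~Elias, Eds. North-Holland, 1977, pp. 411--423.

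\bibitem{VMA14}
A.~Vahid, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Capacity results for binary fading interference channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

\end{thebibliography}
\end{document}
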